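\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\cvv}{\mathrm{cv}_N^1}
\newcommand{\cvve}{\mathrm{cv}_{N,\epsilon}^1}
\newcommand{\cvnbar}{\overline{\mathrm{cv}}_N}

\title[Sharp bounds for Patterson-Sullivan currents]{Sharp bounds for Patterson-Sullivan currents, generic stretching factors and the Lipschitz metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At every point of Outer space we determine, within a factor of $8$, the best constant comparing intersection with the Patterson-Sullivan current to Lipschitz distortion, and we find its order of decay on the $\epsilon$-thick part. We also compute the infimum of the ratio of the generic to the extremal stretching factor on $\Out(F_N)$ for $N=2$ and for all $N\ge5$.
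\end{abstract}

\maketitle

\section{Introduction}

Let $F_N$ be the free group of rank $N\ge2$. We write $\cvn$ for the unprojectivized Outer space of free minimal discrete actions of $F_N$ on $\mathbb R$-trees, and $\cvnbar$ for its closure, which consists of the nontrivial minimal very small actions. The trees of covolume $1$ form the subspace $\cvv$. Those among them with no translation length $||g||_T$, $g\neq1$, smaller than $\epsilon$ form the thick part $\cvve$.

There are two natural measures of the size of $S\in\cvnbar$ as seen from $T\in\cvn$. One is the extremal Lipschitz distortion $\Lambda(T,S)=\sup_{g\ne1}||g||_S/||g||_T$, whose logarithm on $\cvv$ is the asymmetric Lipschitz distance $d_L$. The other is the average distortion $\langle S,\mu_T\rangle$, where $\mu_T$ is the Patterson-Sullivan current of $T$, normalized by $\langle T,\mu_T\rangle=1$. The average never exceeds the maximum, so the quantity of interest is
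\[
\delta(T):=\inf_{S\in\cvnbar}\frac{\langle S,\mu_T\rangle}{\Lambda(T,S)}.
\]
It does not change when $T$ is rescaled. The main theorem of Kapovich and Lustig in \cite{KL15} says that $\delta_{N,\epsilon}:=\inf\{\delta(T)\mid T\in\cvve\}$ is positive. Their proof is by compactness and gives no estimate.

Average distortion has since been studied for general hyperbolic groups (see \cite{OR,CR}), and Kapovich \cite{Ka26} used an inequality of the same kind, valid near any filling current, to prove rigidity of generic presentations. Closest to our subject is the recent work of Fujiwara and Tanaka \cite{FT}, who compare the drift of a random walk with the joint minimal displacement for actions on hyperbolic spaces and obtain uniform lower bounds for the drift. When $T$ is a Cayley tree, a lower bound for $\delta(T)$ is an estimate of that type. Our aim is to find the optimal constants, and to treat all $T$.

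For an edge $e$ of $T/F_N$, let $T_e\in\cvnbar$ be obtained by giving $e$ length $1$ and collapsing all other edges. Put
\[
\delta_0(T):=\min_e\frac{\langle T_e,\mu_T\rangle}{\Lambda(T,T_e)}.
\]
This minimum of at most $3N-3$ numbers can be read off from the metric graph $T/F_N$. Our main result (proved in Section~\ref{s:cuts}) needs no thickness assumption, and its constant does not depend on the rank.

\begin{thm}\label{A}
For all $N\ge2$, $T\in\cvn$ and $S\in\cvnbar$ we have
\[
\frac{\delta_0(T)}8\le\frac{\langle S,\mu_T\rangle}{\Lambda(T,S)}\le1.
\]
Consequently $\delta_0(T)/8\le\delta(T)\le\delta_0(T)$.
\end{thm}

From this we obtain the true size of the constant in the Kapovich-Lustig theorem (see Section~\ref{s:thick}). The symbol $\asymp$ denotes equality up to positive factors that depend only on $N$.

\begin{thm}\label{B}
For all sufficiently small $\epsilon>0$ we have
\[
\delta_{2,\epsilon}\asymp\frac1{\log(1/\epsilon)},\qquad\text{and}\qquad
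\delta_{N,\epsilon}\asymp(N-1)^{-4/\epsilon}\quad\text{if }N\ge3.
\]
\end{thm}

Thus for $N\ge3$ the supremum of $|\log\langle S,\mu_T\rangle-d_L(T,S)|$ over $T\in\cvve$ and $S\in\cvv$ is $\frac4\epsilon\log(N-1)+O_N(1)$.

At Cayley trees we can be more precise. Let $A$ be a free basis of $F_N$ and let $T_A$ be its Cayley tree. We give its edges length $1$, rather than $1/N$ as in \cite{KL15}. The \emph{extremal stretching factor} of $\phi\in\Out(F_N)$ is $\Lambda_A(\phi)=\Lambda(T_A,T_A\phi)$. The \emph{generic stretching factor} $\lambda_A(\phi)$ of Kaimanovich, Kapovich and Schupp \cite{KKS} is the almost sure limit of $||\phi(g_n)||_A/n$, where $g_n$ is the prefix of length $n$ of a uniformly random infinite reduced word. Kapovich and Lustig showed that
\[
\rho_N:=\inf_{\phi\in\Out(F_N)}\frac{\lambda_A(\phi)}{\Lambda_A(\phi)}
\]
satisfies $0<\rho_N\le2/(N+1)$. They asked \cite[Section 7]{KL15} whether $\rho_N$ is computable and rational, what its values are for small $N$, and what its asymptotics are. In Section~\ref{s:generic} we prove:

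\begin{thm}\label{C}
We have $\rho_2=\delta(T_A)=1/3$ in rank $2$. For $N\ge5$ and $q=2N-1$,
\[
\rho_N=\delta(T_A)=\frac{2(q^3-2q^2-1)}{q^3(q-1)}=\frac1N-\frac1{2N^3}+O(N^{-4}).
\]
Moreover, $\frac{101}{375}\le\rho_3\le\frac{37}{125}$ and $\frac{223}{1029}\le\rho_4\le\frac{244}{1029}$.
\end{thm}

We do not determine $\rho_3$ and $\rho_4$.

All our lower bounds come from cutting $\partial F_N$ along a single edge of $S$. The measure of the geodesics crossing the cut is a sum of variances, by a tree version of the Douglas formula (compare \cite{Ge}). Theorem~\ref{A} follows by comparing this sum with the cheapest way of realizing the cut by edges of $T$, using the standard recursion for minimal cuts in trees \cite{Sa}. Theorem~\ref{B} also needs an entropy bound of Moore type, in the spirit of \cite{AHL}; the product of entropy and systole was first estimated for graphs, to our knowledge, by Balacheff \cite{Ba}. For Theorem~\ref{C} we use in addition that the translates of the cut are nested.

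\section{Preliminaries}

\subsection{Outer space and Lipschitz distortion}

For $T\in\cvn$ we give $\Gamma=T/F_N$ the graph structure with all degrees at least $3$. It has at most $2N-2$ vertices and $3N-3$ edges. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$, inverse $\bar e$ and length $\ell(e)$, and we use the same letter for an edge of $T$ and its image in $\Gamma$. A \emph{successor} of $e$ is an edge $e'\ne\bar e$ with $o(e')=t(e)$. For an edge $e$ of $T$, let $\partial e\subset\partial T=\partial F_N$ be the clopen set of ends of rays beginning with $e$.

The supremum defining $\Lambda(T,S)$ is attained on a loop that crosses each edge of $\Gamma$ at most twice. For $T=T_A$ it is attained on an element $a$ or $ab$, with $a,b\in A^{\pm1}$ and $b\ne a^{\pm1}$. See \cite{FM} and \cite[Section 2]{KL15}.

\subsection{Geodesic currents and the intersection form}

A \emph{current} is a locally finite measure on the pairs of distinct points of $\partial F_N$ that is invariant under $F_N$ and under the flip. For a reduced edge-path $\alpha$ in $T$, the weight $\langle\alpha,\eta\rangle$ is the $\eta$-measure of the set of oriented geodesics containing $\alpha$. For root-free $g\neq1$, the counting current $\eta_g$ puts unit mass on each translate of the axis of $g$, with each of its orientations; also $\eta_{g^n}=n\eta_g$ for $n\ge1$. Multiples of counting currents are dense.

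By \cite{KL09} there is a continuous pairing $\langle S,\eta\rangle$ between $\cvnbar$ and currents, linear in $\eta$, with $\langle S,\eta_g\rangle=||g||_S$. For $S\in\cvn$ it is given by
\begin{equation}\label{form}
\langle S,\eta\rangle=\sum_f\ell(f)\,\eta\big((\partial f)^c\times\partial f\big),
\end{equation}
where $f$ runs over one oriented lift of each edge of $S/F_N$. By continuity, $\langle T_e,\eta\rangle=\langle e,\eta\rangle$. By density of counting currents, $\langle S,\eta\rangle\le\Lambda(T,S)\langle T,\eta\rangle$.

\subsection{Patterson-Sullivan currents}

The following facts can be found in \cite{Co,KN}. Let $h=h(T)$ be the volume entropy; $h\ge(3N-3)\log2>1$ on $\cvv$. Up to scale there is a unique equivariant family $(\nu_p)_{p\in T}$ of finite measures of full support on $\partial T$ such that $\nu_p=\exp(-h\,d(p,p'))\nu_{p'}$ on the ends $\zeta$ with $p'\in[p,\zeta)$. For a suitable scale, $\mu_T$ agrees with $\nu_p\times\nu_p$ on the geodesics through $p$. Put
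\[
x_e=\exp(-h\ell(e)),\qquad y_e=\nu_{o(e)}(\partial e),\qquad Y_e=\nu_{t(e)}(\partial e),\qquad w_e=\langle e,\mu_T\rangle.
\]
Then $y_e=x_eY_e$ and $Y_e=\sum y_{e'}$, summed over the successors of $e$. For a reduced path $\alpha=e_1\dots e_n$,
\begin{equation}\label{weights}
\langle\alpha,\mu_T\rangle=Y_{\bar e_1}Y_{e_n}\exp(-h\ell(\alpha)).
\end{equation}
In particular $w_e=y_eY_{\bar e}=Y_ey_{\bar e}$. The normalization reads $\sum\ell(e)w_e=1$, summed over the unoriented edges of $\Gamma$.

For $T=T_A$ all the $y_e$ are equal, $w_e=1/N$, and $\mu_T$ is the uniform current $\nu_A$. By \cite{Ka06} we have $\lambda_A(\phi)=\langle T_A\phi,\nu_A\rangle$. Hence $\delta(T_A)\le\rho_N$.

\section{Cuts and extremal Lipschitz distortion}\label{s:cuts}

Fix $T\in\cvn$, a clopen set $\emptyset\ne U\subsetneq\partial F_N$, and an end $\xi\notin U$. We picture $T$ as hanging from $\xi$, and call an edge \emph{descending} if it points away from $\xi$. For such an edge put $u_e=\nu_{t(e)}(U\cap\partial e)/Y_e$, so that $Y_eu_e=\sum_{e'}y_{e'}u_{e'}$. Write $\Phi(u)=u(1-u)$.

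Choose descending edges $e_0,e_1,\dots$ such that $U\subset\partial e_0$ and $e_n$ is a successor of $e_{n+1}$. Since $U$ is clopen, only finitely many edges $e$ below a given edge have $0<u_e<1$. Also $u_{e_{n+1}}=u_{e_n}y_{e_n}/Y_{e_{n+1}}$, so $u_{e_n}\to0$ exponentially fast.

\begin{lem}\label{variance}
We have $\mu_T(U^c\times U)=\sum_e(Y_e^2-y_e^2)\Phi(u_e)$, summed over all descending edges.
\end{lem}

\begin{proof}
The geodesics from $U^c$ to $U$ with highest vertex $t(e)$ have measure
\[
\sum_{e'\ne e''}y_{e'}(1-u_{e'})\,y_{e''}u_{e''}=Y_e^2\Phi(u_e)-\sum_{e'}y_{e'}^2\Phi(u_{e'}),
\]
where $e',e''$ run over the successors of $e$. Summing over $e_n$ and the edges below it gives the corresponding part of the claimed sum, plus $y_{e_n}^2\Phi(u_{e_n})$. The remaining geodesics from $U^c$ to $U$ pass through $e_n$ and have measure $w_{e_n}u_{e_n}$. Now let $n\to\infty$.
\end{proof}

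A \emph{colouring} assigns $0$ or $1$ to each vertex of $T$, so that along every ray the colour is eventually $1$ if the end lies in $U$, and eventually $0$ otherwise. An edge is \emph{cut} if its endpoints have different colours. The \emph{cost} of a colouring is the sum of $w_e$ over the unoriented cut edges.

\begin{prop}\label{mincut}
The infimum of the costs of colourings is at most $8\mu_T(U^c\times U)$.
\end{prop}

\begin{proof}
For descending $e$ put $C_e=y_e^2+w_e$ and $D_e=Y_e^2+w_e$. If $\psi$ is the total mass of $\nu_{t(e)}$, then $D_e=\psi Y_e$, and $C_{e'}=\psi y_{e'}$ for each successor $e'$. Therefore
\begin{equation}\label{average}
D_e=\sum_{e'}C_{e'},\qquad D_eu_e=\sum_{e'}C_{e'}u_{e'}.
\end{equation}
Consider the subtree consisting of $e$ and all edges below it. Let $E(e)$ be the sum of $(D_f-C_f)\Phi(u_f)$ over its descending edges $f$. Let $M_i(e)$ be the infimal cost of colouring this subtree when $o(e)$ has colour $i$. With the concave function $\Psi(u)=\min\{2u,3-2u\}$, we claim that
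\[
M_0(e)\le8E(e)+C_e\Psi(u_e),\qquad M_1(e)\le8E(e)+C_e\Psi(1-u_e).
\]

If $u_e\in\{0,1\}$, give $t(e)$ and all vertices below it the colour $u_e$. The claim then follows from $w_e\le C_e$, $\Psi(0)=0$ and $\Psi(1)=1$. By induction we may therefore assume the claim for the successors of $e$. By symmetry it suffices to bound $M_0(e)$.

Write $u=u_e$ and $E'=\sum_{e'}E(e')$, so that $E(e)=E'+(D_e-C_e)\Phi(u)$. The two possible colours of $t(e)$, together with \eqref{average} and concavity, give
\[
M_0(e)\le8E'+\min\{D_e\Psi(u),\ D_e\Psi(1-u)+C_e\}.
\]
If $u\le3/4$, then $\Psi(u)=2u\le8\Phi(u)$, and the first term of the minimum proves the claim. If $u\ge3/4$, then $\Psi(1-u)=2(1-u)\le8\Phi(u)$ and $\Psi(1-u)+1=\Psi(u)$, and the second term proves it.

Finally, give colour $0$ to $o(e_n)$ and to all vertices outside the subtree of $e_n$. By Lemma~\ref{variance}, the infimal cost is at most $M_0(e_n)\le8\mu_T(U^c\times U)+2C_{e_n}u_{e_n}$. The last term tends to $0$.
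\end{proof}

\begin{thm}\label{domination}
For every $T\in\cvn$, every $S\in\cvnbar$ and every current $\eta$,
\[
\langle S,\eta\rangle\le8K\langle S,\mu_T\rangle,\qquad\text{where }K=\max_e\frac{\langle e,\eta\rangle}{\langle e,\mu_T\rangle}
\]
and $e$ runs over the edges of $T/F_N$.
\end{thm}

\begin{proof}
In any colouring, a geodesic from $U^c$ to $U$ crosses some cut edge from colour $0$ to colour $1$. So $\eta(U^c\times U)$ is at most $K$ times the cost. By Proposition~\ref{mincut}, $\eta(U^c\times U)\le8K\mu_T(U^c\times U)$. Formula \eqref{form} now gives the result for $S\in\cvn$, and continuity extends it to $\cvnbar$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $g\ne1$ we have
\[
\langle e,\eta_g\rangle=||g||_{T_e}\le\Lambda(T,T_e)||g||_T\le w_e||g||_T/\delta_0(T).
\]
Theorem~\ref{domination} gives $||g||_S\le8||g||_T\langle S,\mu_T\rangle/\delta_0(T)$, and the lower bound follows on taking the supremum over $g$. The upper bound holds because $\langle T,\mu_T\rangle=1$. Taking $S=T_e$ shows that $\delta(T)\le\delta_0(T)$.
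\end{proof}

\section{Patterson-Sullivan currents on the thick part}\label{s:thick}

By Theorem~\ref{A}, it remains to estimate $\delta_0(T)=\min_ew_e/\Lambda(T,T_e)$.

\subsection{Edge weights and volume entropy}

\begin{prop}\label{edge}
If $T\in\cvve$ has entropy $h$, then
\[
\delta_0(T)\ge\frac{h\epsilon\,(1-\exp(-h\epsilon))^2}{24N^3}\exp(-2h).
\]
\end{prop}

\begin{proof}
Put $Y=\max_eY_e$ and $s=\max_v\min_{t(e)=v}Y_e$, where $v$ runs over the vertices of $\Gamma$. Since $\ell(e)x_e\le1/h$, the normalization $\sum\ell(e)x_eY_eY_{\bar e}=1$ gives $Y^2\ge h/(3N)$.

Start at an edge $f_0$ with $Y_{f_0}=Y$, and let $f_{k+1}$ be a successor of $f_k$ with the largest value of $y$. Among all edges leaving $t(f_k)$, the largest value of $y$ occurs at $\bar f_k$ or at $f_{k+1}$. Hence $Y_{f_k}-y_{f_{k+1}}\le s$, that is, $Y_{f_k}\le x_{f_{k+1}}Y_{f_{k+1}}+s$. The path $f_1\dots f_{2N}$ contains a circuit, so its length is at least $\epsilon$. Iterating gives $Y\le\exp(-h\epsilon)Y+2Ns$, so
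\[
s^2\ge\frac{h(1-\exp(-h\epsilon))^2}{12N^3}.
\]

Let $v$ be a vertex realizing $s$, and let $e$ be any edge. Choose an embedded circuit that contains $e$ if $e$ is nonseparating, and that lies on the other side of $e$ from $v$ if $e$ is separating. Go from $v$ to this circuit by a shortest path, once around it, and back. This is a reduced path from $v$ to $v$ of length at most $2$ that crosses $e$. By \eqref{weights}, $w_e\ge s^2\exp(-2h)$. Since $\Lambda(T,T_e)\le2/\epsilon$, the proposition follows.
\end{proof}

\begin{prop}\label{entropy}
Let $N\ge3$. If $\epsilon$ is small enough in terms of $N$, then $h(T)\le\frac2\epsilon\log(N-1)+1$ for all $T\in\cvve$.
\end{prop}

\begin{proof}
Put $\tau=\epsilon/2$, and choose an edge $e$ of length $\ell\ge1/(3N)$. We may assume $\ell>3\tau$. If $e$ is a loop at a vertex of degree $3$, collapse the third edge at that vertex. This preserves the lengths of embedded circuits and does not decrease $h$. Now $\Gamma'=\Gamma\smallsetminus\mathrm{int}(e)$ has all degrees at least $2$, and its components have rank at most $N-1$.

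The number of reduced paths of length $\tau$ issuing from a point of $\Gamma'$ and staying in $\Gamma'$ is $2+\sum(\deg_{\Gamma'}v-2)$, summed over the vertices $v$ at distance less than $\tau$. No vertex is counted twice, because circuits have length at least $2\tau$. So this number is at most $2(N-1)$. In $\Gamma$ the corresponding bound is $2N$.

Let $X$ be the set of directed points of $\Gamma$, with Lebesgue measure and direction reversal $z\mapsto\bar z$. For a function $g$ on $X$ put $\bar g(z)=g(\bar z)$. Let $Lg(z)$ be the sum of $g$ over the directed endpoints of the reduced paths of length $\tau$ that start with $z$. Reversing paths shows that $\int\bar g\,Lg'=\int g'\,\overline{Lg}$.

Let $V(z)$ be the $\nu_p$-measure of the ends lying in the direction $z$ at a point $p$. Then $LV=\exp(h\tau)V$ almost everywhere. For any measurable $g$ bounded away from $0$ and $\infty$, the Cauchy-Schwarz inequality gives $(LV)^2\le Lg\cdot L(V^2/g)$. Therefore
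\[
\exp(2h\tau)\int V^2\frac{\bar g}{Lg}\le\int\frac{V^2}g\,\overline{Lg}\le R\int V^2\frac{\bar g}{Lg},
\qquad R:=\operatorname*{ess\,sup}\frac{Lg\cdot\overline{Lg}}{g\,\bar g}.
\]

Put $\omega=2^{3-\ell/\tau}$. Take $g=1$ on $\Gamma'$. At distance $r$ along $e$ or $\bar e$, directed forwards, take
\[
g=\min\{1,\max\{\omega,2^{(r+\tau-\ell)/\tau}\}\}.
\]
Thus $g=\omega$ for $r\le2\tau$ and $g=1$ for $r\ge\ell-\tau$. We bound the quotient defining $R$ in three regions.
\begin{itemize}
\item On $\Gamma'$ it is at most $(n^++2N\omega)(n^-+2N\omega)$, where $n^+$ and $n^-$ count the forward and backward paths in $\Gamma'$, so that $n^++n^-\le2(N-1)$.
\item On $e$, at distance more than $\tau$ from both ends, it is at most $4$.
\item On $e$, within $\tau$ of an end, one of the ratios $Lg/g$ and $\overline{Lg}/\bar g$ equals $1$, and the other is at most $2(N-1)+2N\omega$.
\end{itemize}
Since $N\ge3$, each bound is at most $(N-1+2N\omega)^2$. Thus $\exp(h\tau)\le N-1+2N\omega$. As $\omega/\tau\to0$ when $\epsilon\to0$, the result follows.
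\end{proof}

\subsection{The optimal constant}

\begin{proof}[Proof of Theorem~\ref{B} for $N\ge3$]
Let $T\in\cvve$. If $h\epsilon\ge\log(N-1)$, then Propositions~\ref{edge} and~\ref{entropy} give $\delta_0(T)\ge c_N(N-1)^{-4/\epsilon}$ with $c_N>0$. Otherwise Proposition~\ref{edge} and $h\ge1$ give $\delta_0(T)\ge c_N\epsilon^3(N-1)^{-2/\epsilon}$, which is larger for small $\epsilon$.

For the upper bound, join two vertices by $N$ edges of length $\epsilon/2$. This graph has entropy $h_0=\frac2\epsilon\log(N-1)$. Take also a loop $e$ of length $\epsilon$, and an edge $f$ of length $\ell=1-(N/2+1)\epsilon$ running from the loop to one of the two vertices. The result defines $T\in\cvve$ with $h\ge h_0$.

By symmetry, the $N$ short edges leaving $t(f)$ have a common value $y$. Each has weight at least $(N-1)y^2$, so the normalization gives $Y_f^2=N^2y^2\le3/\epsilon$. Also $Y_e=Y_{\bar e}=y_f/(1-x_e)$ and $x_e\le1/4$. Hence
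\[
w_e=x_eY_e^2\le y_f^2\le3\exp(-2h_0\ell)/\epsilon.
\]
Since $\Lambda(T,T_e)\ge1/\epsilon$, we obtain $\delta(T)\le3(N-1)^{2N+4}(N-1)^{-4/\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for $N=2$]
We show that $\delta(T)\asymp1/h(T)$ on $\mathrm{cv}_2^1$, and that the supremum of $h$ on the $\epsilon$-thick part is $\asymp\log(1/\epsilon)$. The function $h$ is continuous, and so is $\delta$, by \cite[Section 3]{KL15} and the compactness of projectivized $\cvnbar$. So it suffices to treat theta graphs and barbells. We index all quantities by the edges $e_i$.

Consider a theta graph with $\ell_1\le\ell_2\le\ell_3$. By symmetry $y_{\bar e}=y_e$. Put $\psi=y_1+y_2+y_3$ and $p_i=y_i/\psi$. Then $p_i=x_i/(1+x_i)$ and $w_i=\psi^2p_i(1-p_i)$. We have $1/4<p_2\le p_1<1/2$, so $h\ell_2<\log3$ and
\[
p_3=(\tfrac12-p_1)+(\tfrac12-p_2)\asymp h\ell_2.
\]
The normalization gives $\psi^2h\ell_2\asymp1$. Thus $w_1\asymp w_2\asymp1/(h\ell_2)$ and $w_3\asymp1$. Since $\Lambda(T,T_{e_i})\asymp1/\ell_2$ for $i=1,2$ and $\Lambda(T,T_{e_3})\asymp1$, we get $\delta_0\asymp1/h$. Moreover $\exp(-h\ell_3)\asymp h\ell_2$, with $\ell_3\ge1/3$ and $\ell_2\ge\epsilon/2$. This gives $h=O(\log(1/\epsilon))$, and $h\asymp\log(1/\epsilon)$ when $\ell_1=\ell_2=\epsilon/2$.

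Consider a barbell with bar $e_0$ and loops $e_1,e_2$. Here $(1-x_1)Y_1=2x_0x_2Y_2$, and the same holds with $1$ and $2$ exchanged. Hence
\[
(1-x_1)(1-x_2)=4x_0^2x_1x_2,\qquad w_0=2(1-x_i)w_i\quad(i=1,2).
\]
The first equation gives $\min(\ell_1,\ell_2)\le(\log3)/h$. Its right side is at most $4\exp(-h)$, so it also gives $h=O(\log(1/\epsilon))$. The second gives $\ell_iw_i\asymp w_0(\ell_i+1/h)$, and then $w_0\asymp1$ by the normalization. Finally $\Lambda(T,T_{e_0})\asymp1$ and $\Lambda(T,T_{e_i})\asymp1/\ell_i$ for $i=1,2$. So again $\delta_0\asymp1/h$.
\end{proof}

\section{Extremal and generic stretching factors}\label{s:generic}

In this section $T=T_A$, with vertex set $F_N$, and $q=2N-1$.

\subsection{Upper bounds}

\begin{prop}\label{upper}
We have $\rho_2\le1/3$, and $\rho_N\le\dfrac{2(q^3-2q^2-1)}{q^3(q-1)}$ for $N\ge3$.
\end{prop}

\begin{proof}
A reduced word of length $l$ has frequency $1/(2Nq^{l-1})$ in a random reduced word. Let $N\ge3$ and let $a,b,c\in A$ be distinct. Let $\phi_k$ send $a$ to $c^kac^{-k}b^{-1}$ and fix the rest of $A$. Then $\Lambda_A(\phi_k)\ge2k+2$.

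Each letter $a^{\pm1}$ produces two blocks $c^{\pm k}$. Two blocks cancel at each occurrence of one of the words
\[
a^{-1}c^ja,\quad abc^jb^{-1}a^{-1}\quad(j\ne0),\qquad(abc^ja)^{\pm1}\quad(j\in\mathbb Z),
\]
and different occurrences cancel different blocks. These words have total frequency
\[
P=\frac1{2N}\Big((1+q^{-2})\sum_{j\ne0}q^{-|j|-1}+2\sum_{j\in\mathbb Z}q^{-|j|-2}\Big)=\frac{2q^2+q+1}{Nq^3(q-1)}.
\]
Therefore $\lambda_A(\phi_k)\le2+2k(1/N-P)$. Letting $k\to\infty$ gives $\rho_N\le1/N-P$, which is the stated value.

For $N=2$ take $a\mapsto ab^k$, $b\mapsto b$, as in \cite{KL15}. The words $ab^ja^{-1}$ with $j\ne0$ have total frequency $1/12$, and each cancels $2k$ letters. So $\lambda_A\le1+k/2-k/6$, while $\Lambda_A\ge k+1$.
\end{proof}

\subsection{A lower bound in every rank}

Let $U=\partial f$ for an oriented edge $f$ of a tree $S\in\cvn$. Choose $\xi\notin U$ fixed by no nontrivial element of $F_N$. Each vertex of $T$ has one parent and $q$ children. Each axis in $T$ has a highest vertex, its \emph{top}. Write $u_v=u_e$, where $e$ is the descending edge ending at $v$. Lemma~\ref{variance} becomes
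\[
\nu_A(U^c\times U)=\frac{2(q-1)}q\,\Sigma,\qquad\Sigma:=\sum_v\Phi(u_v).
\]

Call a line \emph{separated} if exactly one of its ends lies in $U$. For $g=a$ or $g=ab$, with $a,b\in A^{\pm1}$ and $b\ne a^{\pm1}$, a \emph{$g$-line} is a translate of the axis of $g$. The number of separated $g$-lines is $n(g)=\eta_g(U^c\times U)$. By \eqref{form}, the description of $\Lambda(T_A,S)$ and continuity, we have the following reduction:
\begin{equation}\label{reduction}
\text{if always }\Sigma\ge\kappa\,n(a)\text{ and }2\Sigma\ge\kappa\,n(ab),\quad\text{then }\delta(T_A)\ge\frac{2(q-1)}q\,\kappa.
\end{equation}

Give $v$ the colour $1$ if $u_v>1/2$ and the colour $0$ otherwise. This is a colouring with finitely many cut edges, and every separated line contains a cut edge. Put $s_v=\min\{u_v,1-u_v\}$. Since $u_v$ is the mean of $u$ over the children of $v$,
\begin{equation}\label{mean}
qs_v=\sum_{v'\text{ child of }v}t_{v'},\qquad
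t_{v'}:=\begin{cases}1-s_{v'}&\text{if the edge }[v,v']\text{ is cut},\\ s_{v'}&\text{otherwise}.\end{cases}
\end{equation}

\begin{lem}\label{allranks}
We have $\Sigma\ge\big(\Phi(\frac1q)+\frac1{6q(q-1)}\big)n(a)$ and $2\Sigma\ge\big(\Phi(\frac1q)+\frac1{6q}\big)n(ab)$.
\end{lem}

\begin{proof}
Summing \eqref{mean} gives $(q-1)\sum_vs_v=\sum(1-2s_{v'})$, where on the right $v'$ runs over the lower endpoints of cut edges. With $H(s)=\Phi(s)-s/6$ it follows that
\[
\Sigma=\sum_vH(s_v)+\frac1{6(q-1)}\sum(1-2s_{v'}),
\]
and all terms are nonnegative.

Let $j=1$ for $g=a$ and $j=2$ for $g=ab$. Distinct $g$-lines share no edge, and each vertex lies on $j$ of them. Choose a cut edge $[v,v']$, with $v'$ below $v$, on each separated $g$-line. Then $j\Sigma$ is at least the sum over these edges of
\[
H(s_v)+H(s_{v'})+\frac{j(1-2s_{v'})}{6(q-1)}.
\]
This is a concave function of $(s_v,s_{v'})$. By \eqref{mean}, that point lies in the quadrilateral with corners $(\frac1q,0)$, $(\frac12,0)$, $(\frac1{2q},\frac12)$, $(\frac12,\frac12)$. We have $H(\frac1q)\le\frac16=H(\frac12)$ and $H(\frac1{2q})\ge\frac1{3q}$. So at each corner the function is at least $H(\frac1q)+\min\{\frac j{6(q-1)},\frac1{3q}\}$. For $j=1,2$ these are the two stated constants.
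\end{proof}

\subsection{Periodic lines}

Fix $a\in A^{\pm1}$. Letters and edges of $T$ not labelled $a^{\pm1}$ are called \emph{side} letters and edges. Let $m_v$ be the number of cut side edges joining $v$ to its children, and put $m=\sum_vm_v$. The next lemma controls by $m$ the ways in which separated $a$-lines can cluster.

On each separated $a$-line choose one cut edge. Call its upper endpoint \emph{marked}, and call its lower endpoint the \emph{partner} of that marked vertex. Let $k_v$ be the number of marked children of $v$. Suppose that $v$ is marked or is a partner. Then its children on its own $a$-line are unmarked, so its marked children are attached by side edges, and $k_v\le q-1$. A marked vertex $v$ is \emph{bad} if $k_v\ge3$, or if $k_v=2$ and both its marked children have marked children.

A \emph{short line} is a line labelled $\dots bcbc\dots$, where $b,c$ are side letters and $c\ne b^{-1}$; we allow $c=b$. Consider a separated short line with top $v$. Exactly one of its two halves issuing from $v$ eventually has the colour opposite to that of $v$. Call the first edge of this half the \emph{leading edge} of the line. Let $\theta_v$ be the number of edges that are leading edges of separated short lines with top $v$.

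\begin{lem}\label{count}
\begin{enumerate}
\item We have $\sum_v\theta_v\le2m$.
\item If $v$ is marked or is a partner, then $k_v\le\theta_v+2$.
\item There are at most $2\sum_v\theta_v$ bad vertices.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each leading edge choose one line that it leads, and a cut edge on the corresponding half. A given cut edge is chosen at most once as the first edge of a half. It is also chosen at most once as a later edge, because together with the edge just above it, it determines the short line.

(2) Define the \emph{sign} of $v$ to be $\mathbf 1_U(va^{+\infty})-\mathbf 1_U(va^{-\infty})$. It is nonzero for marked vertices. The sign is $1$ or $-1$ exactly when $v^{-1}f$ lies on the axis of $a$ in $S$ and points with or against the translation, respectively.

For distinct $v,v'$ of the same nonzero sign, the edges $v^{-1}f$ and $v'^{-1}f$ are therefore distinct and coherently oriented on this axis. Write $v\prec v'$ if $v^{-1}f$ lies beyond $v'^{-1}f$ in the direction in which they point. This totally orders the vertices of a given nonzero sign. If $v\prec v'$, then $g=v'v^{-1}$ moves $f$ to a coherently oriented edge beyond $f$, so
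\begin{equation}\label{nested}
g^{+\infty}\in U,\qquad g^{-\infty}\notin U.
\end{equation}

Now let $vb_1\prec\dots\prec vb_l$ be the marked children of $v$ of one sign. The axis of $vb_{i+1}b_i^{-1}v^{-1}$ is a short line with top $v$. By \eqref{nested}, its half through $vb_{i+1}$ ends in $U$ and its half through $vb_i$ ends in $U^c$. Whatever the colour of $v$, we obtain $l-1$ distinct leading edges, all going to children of this sign. Adding over the two signs proves (2).

(3) It suffices to show that if $v$ is bad and $\theta_v=0$, then $\theta_{v'}\ge1$ for some child $v'$. By the proof of (2), $v$ has exactly two marked children, and their signs are opposite. Say $vb$ has the sign of $v$ and $vc$ has the other sign. By \eqref{nested} the axis of $vbv^{-1}$ is separated. Its top is not $v$, so the parent of $v$ is $vb^{-1}$. It follows that the axis of $vcv^{-1}$ has top $v$, and hence is not separated.

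Let $vcd$ be a marked child of $vc$, and suppose first that it has the sign of $v$. If $d=b$, then \eqref{nested} for the pair $vb,vcb$ shows that the axis of $vcv^{-1}$ is separated. If $d\ne b$, then the pair $v,vcd$ gives a separated short line with top $v$. Both are impossible. So $vcd$ has the sign of $vc$, and the line through $vc$ labelled $\dots ddd\dots$ is separated. This forces $d\ne c$, so the top of that line is $vc$. Hence $\theta_{vc}\ge1$.
\end{proof}

\subsection{The exact lower bound}

Put
\[
\sigma=\frac{q+1}{q(q-1)},\qquad\beta=\frac{q-3}{(q-1)^2},\qquad
\kappa=\Phi\Big(\frac1q\Big)+\frac\beta q=\frac{q^3-2q^2-1}{q^2(q-1)^2}.
\]

\begin{prop}\label{exact}
If $N\ge5$, then $\Sigma\ge\kappa\,n(a)$.
\end{prop}

\begin{proof}
We prove an inequality at each vertex and add them up. We need the constants
\[
p=\frac{q+1}{q^2},\qquad\omega=\frac{1+\beta}q,\qquad\tau=\sigma-\frac1q,\qquad
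\gamma=\frac1q\Big(\frac12-\sigma\Big)\Big(\frac12-p-\omega\Big).
\]
For $q\ge9$ they are positive, and $\sigma\le p+\omega<1/2$. Direct computation gives
\begin{gather}
1-q\beta=\omega+\frac{2\sigma}{q-1}>\sigma,\qquad q\sigma-1=\sigma+\frac1q,\label{id1}\\
\kappa+\beta(qr-1)-\beta r-\Phi(r)=\Big(r-\frac1q\Big)(r-\sigma)\quad\text{for all }r.\label{id2}
\end{gather}

There are finitely many marked vertices, so we may define numbers $z_v$ from the bottom upwards. Let $Z_v$ denote the sum of $z_{v'}$ over the children of $v$. If $v$ is unmarked, put $z_v=0$, $r_v=Z_v/q$ and $\hat s_v=0$. If $v$ is marked, put
\[
r_v=(1+Z_v)/q,\qquad z_v=\min\{\sigma,r_v,s_v\},
\]
and let $\hat s_v$ be the value of $s$ at its partner.

In \eqref{mean}, every child satisfies $t_{v'}\ge z_{v'}$. A child across a cut side edge satisfies $t_{v'}\ge\frac12\ge z_{v'}+\frac12-\sigma$. The partner of $v$ has $z_{v'}=0$ and $t_{v'}=1-\hat s_v$. Therefore
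\begin{equation}\label{basic}
s_v-r_v\ge\frac{m_v}q\Big(\frac12-\sigma\Big)-\frac{\hat s_v}q.
\end{equation}
In the three cases below we drop the subscript $v$ from $s,\hat s,r,z,Z,\theta$. We use repeatedly that $\Phi(s)-\Phi(r)=(s-r)(1-s-r)$ and $s\le1/2$.

\smallskip
\noindent\emph{Case 1: $v$ is neither marked nor a partner.} Here $r\le\sigma$, so \eqref{basic} gives $\Phi(s)\ge\Phi(r)+\gamma m_v$. By \eqref{id1}, $\Phi(r)\ge(1-\sigma)r\ge\beta Z$. Thus
\[
\Phi(s)\ge\beta Z+\gamma m_v.
\]

\noindent\emph{Case 2: $v$ is a partner.} Here $r\le(q-1)\sigma/q=p$, so \eqref{basic} gives $\Phi(s)-\omega s\ge\Phi(r)-\omega r+\gamma m_v$. By Lemma~\ref{count}(2), $r\le(\theta+2)\sigma/q$. Hence, by \eqref{id1},
\[
\Phi(r)-\omega r-\beta Z=r\Big(\frac{2\sigma}{q-1}-r\Big)\ge-\frac{p\sigma\theta}q.
\]
Thus
\[
\Phi(s)\ge\beta Z+\gamma m_v+\omega s-\frac pq\,\sigma\theta.
\]

\noindent\emph{Case 3: $v$ is marked.} Here $1/q\le r\le1/q+p\le\omega+p$. The difference $\Phi(s)-\Phi(r)$ is at least $(\frac12-r)(s-r)$ if $s\ge r$, and at least $s-r$ if $s<r$. In both cases \eqref{basic} gives $\Phi(s)\ge\Phi(r)+\gamma m_v-\hat s/q$. It also gives $z\ge\min\{\sigma,r\}-\hat s/q$. Combining these with \eqref{id2} and $Z=qr-1$, we get
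\[
\Phi(s)\ge\kappa+\beta Z-\beta z+\gamma m_v-\omega\hat s-\Delta,\qquad
\Delta:=\Big(r-\frac1q\Big)(r-\sigma)+\beta\max\{r-\sigma,0\}.
\]
By \eqref{id1}, $q(r-\sigma)=Z-\sigma-1/q$. A marked vertex without marked children has $z\le1/q$. So if $v$ is not bad, then $Z\le\sigma+1/q$ and $\Delta\le0$. If $v$ is bad, then $Z\le(\theta+2)\sigma$ by Lemma~\ref{count}(2), and
\[
\Delta\le\frac{p+\beta}q\,(\sigma\theta+\tau).
\]

Now add the inequalities over all vertices. The terms $\beta Z$ cancel the terms $\beta z$, since every marked vertex has one parent. The terms $\omega s$ of Case 2 cancel the terms $\omega\hat s$ of Case 3. There are $n(a)$ marked vertices, so parts (1) and (3) of Lemma~\ref{count} give
\[
\Sigma\ge\kappa\,n(a)+\Big(\gamma-\frac{2(p+\beta)(\sigma+2\tau)}q\Big)m.
\]
It remains to check that
\[
2(p+\beta)(\sigma+2\tau)\le\Big(\frac12-\sigma\Big)\Big(\frac12-p-\omega\Big).
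\]
For $q\ge9$ each of $p,\beta,\sigma,\tau,\omega$ decreases with $q$, so it is enough to take $q=9$. Their values are then $\frac{10}{81},\frac3{32},\frac5{36},\frac1{36},\frac{35}{288}$. The left side is less than $0.085$ and the right side is greater than $0.092$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Recall that $\delta(T_A)\le\rho_N$. Lemma~\ref{allranks} and \eqref{reduction} give, in every rank,
\[
\delta(T_A)\ge\frac{2(q-1)^2}{q^3}+\frac1{3q^2}.
\]
For $N=2,3,4$ this bound equals $\frac13,\frac{101}{375},\frac{223}{1029}$, and Proposition~\ref{upper} supplies the stated upper bounds.

Let $N\ge5$. Since $\beta<1/6$, Lemma~\ref{allranks} gives $2\Sigma\ge\kappa\,n(ab)$. Proposition~\ref{exact} gives $\Sigma\ge\kappa\,n(a)$. By \eqref{reduction}, $\delta(T_A)\ge2(q-1)\kappa/q$, and this equals the upper bound of Proposition~\ref{upper}.
\end{proof}

\section{Open problems}

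The last inequality in the proof of Proposition~\ref{exact} fails for $q=5$ and $q=7$, which leaves two ranks undecided.

\begin{prob}
Is Proposition~\ref{upper} also sharp for $N=3,4$? That is, do we have $\rho_3=37/125$ and $\rho_4=244/1029$?
\end{prob}

In rank $2$ we have $\delta_0(T_A)=1/2$ and $\delta(T_A)=1/3$. So the constant $8$ in Theorem~\ref{A} cannot be lowered below $3/2$.

\begin{prob}
What is the supremum of $\delta_0(T)/\delta(T)$ over all $N\ge2$ and $T\in\cvn$?
\end{prob}

\end{document}
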